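\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\P}{{\rm P}}
\newcommand{\E}{{\rm E}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\EEC}{{\rm EEC}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corr}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{\bf A Short Proof of Unbiasedness and Finite Variance of the Hermite Projection Estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The expected Euler characteristic of the excursion sets of a smooth standardized Gaussian field is determined by finitely many Lipschitz-Killing curvatures. Telschow, Schwartzman, Cheng and Pranav estimate these by Hermite projections of the observed Euler characteristic (EC) curve. Their theory rests on the theorem that the estimator is unbiased and has finite variance.
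We give a half-page proof of this theorem under the original assumptions. The pinned EC curve is a signed sum of centered indicators, one for each critical point. An inequality between real numbers then bounds the whole curve by $We^{-\lambda u^2}$ for a single random variable $W$. All moments are handled at once, with no splitting of integrals and without the Borell-TIS inequality.
The same bound proves the conjectured exponential decay of the variance of the EC curve. On $\mathcal{C}^3$ manifolds with corners, a separate estimate of $W$ gives the exact exponent and shows that the moment assumptions on the number of critical points are unnecessary.
\end{abstract}

\noindent{\it Keywords:} Random field theory, Euler characteristic curve, Hermite polynomials, Morse theory

\section{Introduction}

\paragraph{Euler characteristic curves and their Hermite projections}
Let $f$ be a smooth centered Gaussian field of unit variance on a compact manifold $S$ of dimension $D\geq1$, whose boundary is empty or piecewise $\mathcal{C}^2$. Its Euler characteristic (EC) curve is $\chi_f(u)=\chi(\{s\in S: f(s)\geq u\})$. By the Gaussian kinematic formula (GKF) \citep[Theorem 12.4.2]{AT}, the expected EC curve is
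\begin{equation}\label{eq:GKF}
\EEC(u)=\E[\chi_f(u)]=\L_0\Phi^+(u)+\sum_{d=1}^D\L_d\rho_d(u),\qquad
\rho_d(u)=\frac{H_{d-1}(u)e^{-u^2/2}}{(2\pi)^{(d+1)/2}}.
\end{equation}
Here $\Phi^+$ is the standard normal tail function, the $H_d$ are the probabilists' Hermite polynomials, $\L_0=\chi(S)$, and $\L_1,\dots,\L_D$ are the Lipschitz-Killing curvatures (LKCs) of $S$ in the metric induced by $f$. To use \eqref{eq:GKF} for thresholding, one has to learn the LKCs from data.

Put $c_d=(2\pi)^{d/2}/(d-1)!$. Orthogonality of the Hermite polynomials reads
\begin{equation}\label{eq:orth}
c_d\int_\R H_{d-1}(u)\rho_{d'}(u)\,du=\delta_{dd'}.
\end{equation}
Building on the regression method of \citet{ABKM}, \citet{TSCP} therefore introduced the \emph{pinned} EC curve and the \emph{Hermite projection estimator} (HPE),
\begin{equation}\label{eq:HPE}
\chi_f^\circ(u)=\chi_f(u)-\L_0\Phi^+(u),\qquad
\hat\L_d=c_d\int_\R H_{d-1}(u)\chi_f^\circ(u)\,du.
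\end{equation}
Their main theorem, Theorem 2 of that paper, says that $\hat\L_d$ is unbiased and has finite variance if the number of critical points has enough moments. The law of large numbers and the CLT for the HPE, the resulting confidence bands and the bootstrapped estimator all depend on it. The difficulty is integrability. The GKF describes a signed mean at each level and gives no upper bound on $\E|\chi_f^\circ(u)|$.

\paragraph{Previous work on moments of integrated EC curves}
The only proof known to us is that of \citet{TSCP}.\footnote{Numbering and comparisons refer to the arXiv text. We have not seen the proofs accompanying the journal version.} It cuts the integral \eqref{eq:HPE} at the random levels $\min f$ and $\max f$ and regroups it into three terms. Each term is estimated level by level with the Borell-TIS inequality, the main one after an application of H\"older's inequality. For the variance the decomposition is multiplied out, which leaves six types of double integrals to bound.

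A close relative of $\hat\L_1$ is the Euler integral of $f$. \citet{BB} write it as a signed sum of critical values and find its mean by integrating the GKF over the levels, without dwelling on the interchange of integral and expectation. \citet{NA} prove a CLT for it in the stationary case. They work with a third moment of the number of critical points and with moments of the supremum. Moments of the number of critical points are studied by \citet{EF}, \citet{AL}, \citet{DT} and \citet{GS}.

\paragraph{Our proposed proof}
The original argument treats $\chi_f$ and the pinning term $\L_0\Phi^+$ separately. Neither is integrable when $\L_0\neq0$, and this forces the cutting. But $\L_0$ is itself a signed count of the critical points of $f$, so the pinning term can be shared out among them. Each critical value $x$ then contributes a multiple of $\one\{x\geq u\}-\Phi^+(u)$, which is at most $e^{\lambda x^2}e^{-\lambda u^2}$ in absolute value. This separates the randomness from the level, see Lemma \ref{lem:envelope}.

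What remains is a moment bound for one random variable. We keep H\"older's inequality and Fubini's theorem from the original proof and use each once. Gaussian concentration is replaced by Fernique's elementary integrability theorem. The result is Theorem \ref{thm:main}, whose entire proof is Appendix \ref{app:envelope}--\ref{app:main}.

\paragraph{Further consequences}
The remaining results are not needed for Theorem \ref{thm:main}. Corollary \ref{cor:decay} confirms the conjecture, recorded by \citet{TSCP}, that $\Var[\chi_f(u)]$ decays exponentially. Theorem \ref{thm:noG4} removes the assumption on the critical points for manifolds with corners. Section \ref{sec:boot} recovers the consistency of the bootstrapped estimator.

\section{The HPE for Gaussian fields}

\paragraph{Assumptions and background}
As required for the GKF, $S$ is a regular stratified manifold in the sense of \citet{AT}. A critical point of $f$ is a critical point of its restriction to a stratum, that is, to the interior or to a boundary face. Their number is $N_f$, and $\|f\|=\max_S|f|$. The following assumptions are those of \citet{TSCP}, with derivatives taken in local coordinates.
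\begin{enumerate}[leftmargin=1.5cm]
\item[\textbf{(G1)}] $f$ is centered Gaussian with unit variance, and its paths are almost surely $\mathcal{C}^2$.
\item[\textbf{(G2)}] At every $s\in S$, the derivatives $\partial_if(s)$ and $\partial_i\partial_jf(s)$, $i\leq j$, are jointly nondegenerate.
\item[\textbf{(G3)}] For some $K,\gamma>0$, all $i,j$ and all sufficiently close $s,t$,
\[
\E\big[(\partial_i\partial_jf(s)-\partial_i\partial_jf(t))^2\big]\leq K\big|\log|s-t|\big|^{-(1+\gamma)}.
\]
\item[\textbf{(G4)}] For some $\varepsilon>0$:\quad a) $\E[N_f^{1+\varepsilon}]<\infty$,\qquad b) $\E[N_f^{2+\varepsilon}]<\infty$.
\end{enumerate}
Under (G1)--(G3) the GKF \eqref{eq:GKF} holds. We use two further classical facts.

The first, also used in the original proof, is \emph{Morse's formula} \citep[Sections 9.3, 11.2 and 11.3]{AT}. Almost surely $N_f<\infty$, and the critical points $t$ carry integers $\mu(t)$ such that
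\begin{equation}\label{eq:Morse}
\chi_f(u)=\sum_t\mu(t)\one\{f(t)\geq u\},\qquad |\mu(t)|\leq\kappa,
\end{equation}
whenever $u$ is not a critical value. The constant $\kappa$ depends only on $S$, and it equals $1$ if $S$ is locally convex. Any given $u$ is almost surely not a critical value.

The second is the theorem of \citet{F}. For a continuous centered Gaussian field on a compact metric space,
\begin{equation}\label{eq:Fernique}
\E\big[e^{\beta\|f\|^2}\big]<\infty\quad\text{for some }\beta>0.
\end{equation}
Its proof takes a few lines and is recalled in Appendix \ref{app:Fernique}.

\paragraph{An envelope for the pinned EC curve}
For $\lambda>0$ define the following sum over the critical points:
\[
W_\lambda=\sum_t|\mu(t)|\,e^{\lambda f(t)^2}.
\]

\begin{lemma}\label{lem:envelope}
Assume (G1)--(G3) and let $0<\lambda\leq1/2$. Almost surely, at every level $u$ that is not a critical value,
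\[
|\chi_f^\circ(u)|\leq W_\lambda\,e^{-\lambda u^2}.
\]
\end{lemma}

\paragraph{Moments of the Hermite projection estimator}
Parts (i) and (ii) below are Theorem 2 of \citet{TSCP}. They correspond to $p=1$ and $p=2$ in a single statement.

\begin{thm}\label{thm:main}
Assume (G1)--(G3) and $\E[N_f^{p+\varepsilon}]<\infty$ for some $p\geq1$ and $\varepsilon>0$. Then $\E|\hat\L_d|^p<\infty$ for all $d\geq1$, and $\E[\hat\L_d]=\L_d$ for $d=1,\dots,D$. In particular:
\begin{enumerate}
\item[(i)] under (G4a), the HPE is unbiased;
\item[(ii)] under (G4b), every covariance $\sigma_{dd'}=\Cov[\hat\L_d,\hat\L_{d'}]$ is finite.
\end{enumerate}
\end{thm}

Corollary 1 of \citet{TSCP} asserts superpolynomial decay of the covariance of the EC curve. The envelope gives Gaussian decay, together with their formula for $\sigma_{dd'}$.

\begin{corr}\label{cor:decay}
Under (G1)--(G3) and (G4b) there are $C,\lambda>0$ such that
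\[
\big|\Cov[\chi_f(u),\chi_f(v)]\big|\leq Ce^{-\lambda(u^2+v^2)}\qquad\text{for all }u,v\in\R.
\]
Moreover, $\sigma_{dd'}=c_dc_{d'}\iint H_{d-1}(u)H_{d'-1}(v)\Cov[\chi_f(u),\chi_f(v)]\,du\,dv$.
\end{corr}

\begin{remark}
The critical value representation of the HPE \citep[Theorem 1]{TSCP} can also be obtained one critical point at a time. The function
\[
x\mapsto\int_\R H_{d-1}(u)\big(\one\{x\geq u\}-\Phi^+(u)\big)\,du
\]
has derivative $H_{d-1}$. It has mean zero under $N(0,1)$, by Fubini's theorem and \eqref{eq:scalar} with $\lambda=1/4$. So it equals $H_d/d$, and \eqref{eq:pinned} gives $\hat\L_d=(c_d/d)\sum_t\mu(t)H_d(f(t))$. The pairing of centered indicators with Hermite polynomials is familiar from empirical processes of Gaussian sequences \citep{DehT}.
\end{remark}

\paragraph{Removing the condition on the critical points}
Assumption (G4) serves only to bound a moment of $W_\lambda$. On sufficiently smooth domains the second moment can be bounded directly. These include closed manifolds, smoothly bounded domains and rectangles.

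\begin{thm}\label{thm:noG4}
Let $S$ be a compact $\mathcal{C}^3$ manifold with corners, and let (G1)--(G3) hold in its charts. Then $\E[W_\lambda^2]<\infty$ for every $\lambda\in(0,1/4)$. Consequently, the conclusions of Theorem \ref{thm:main}(i),(ii) and of Corollary \ref{cor:decay} hold without (G4), the latter for each such $\lambda$. Furthermore,
\[
\lim_{|u|\to\infty}u^{-2}\log\Var[\chi_f(u)]=-\tfrac12.
\]
\end{thm}

\begin{remark}
The proof inserts the weight $e^{\lambda f^2}$ into a known two-point Kac-Rice estimate. \citet{CS}, adapting an argument of Piterbarg, give that estimate under a H\"older version of (G3), and \citet{DT} carry it over to stratified manifolds. For stationary fields, \citet{EF} and \citet{AL} need only an integral condition of Geman type. These results give $\E[N_f^2]<\infty$, which falls just short of (G4b).
\end{remark}

\section{The bootstrapped HPE for non-Gaussian fields}\label{sec:boot}

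\paragraph{The multiplier bootstrap}
For non-Gaussian data the target is the vector $\bm\L(\mathfrak r)$ of LKCs of a limiting Gaussian field, which has correlation $\mathfrak r$ and satisfies (G1)--(G3). \citet{TSCP} start from residual fields $R_1,\dots,R_N$. We need the following properties, normalized so that $\hat{\mathfrak r}^{(N)}$ is a correlation function.
\begin{enumerate}[leftmargin=1.5cm]
\item[\textbf{(R1)}] $\sum_nR_n^2=1$ on $S$.
\item[\textbf{(R2)}] Almost surely, $\hat{\mathfrak r}^{(N)}(s,t)=\sum_nR_n(s)R_n(t)$ tends uniformly to $\mathfrak r(s,t)$, together with its derivatives of order at most two in each argument.
\end{enumerate}
Let $g_1,\dots,g_N$ be standard normal, independent of each other and of the residuals. Given the residuals, the multiplier field $\sum_ng_nR_n$ is Gaussian with correlation $\hat{\mathfrak r}^{(N)}$. The bootstrapped HPE $\hat{\bm\L}{}_B^{(N)}$ is the limit, as $M\to\infty$, of the average HPE over $M$ independent draws of the multipliers.

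\paragraph{Consistency}
For completeness we derive Theorem 3 of \citet{TSCP}. Part (i) is immediate from Theorem \ref{thm:main}. Part (ii) adds a continuity property of the LKCs. For it, we take ``piecewise $\mathcal{C}^2$'' to mean that each stratum is flattened by finitely many $\mathcal{C}^2$ charts, each used on a relatively compact part of its domain.

\begin{thm}\label{thm:boot}
Assume (R1) and (R2). Suppose that almost surely, for all large $N$, the multiplier field satisfies (G1)--(G3) and (G4a) given the residuals. Then, almost surely,
\begin{enumerate}
\item[(i)] $\hat{\bm\L}{}_B^{(N)}=\bm\L(\hat{\mathfrak r}^{(N)})$ for all these $N$;
\item[(ii)] $\hat{\bm\L}{}_B^{(N)}\to\bm\L(\mathfrak r)$ as $N\to\infty$.
\end{enumerate}
\end{thm}

\section{Discussion}

Lemma \ref{lem:envelope} is a deterministic statement about Morse functions. Gaussianity enters the moment bound only through \eqref{eq:Fernique}, and the GKF only identifies the mean. The moment bound therefore holds for any random Morse function that satisfies \eqref{eq:Fernique} and the condition on $N_f$.

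The HPE was designed as an orthogonal projection in $L^2(e^{u^2/2}du)$, so one might hope to get finite variance from Bessel's inequality. This cannot work: the lower bound in Appendix \ref{app:noG4} shows that $\E\int\chi_f^\circ(u)^2e^{u^2/2}\,du=\infty$. The weighted supremum norm $\sup_u e^{\lambda u^2}|g(u)|$ with small $\lambda$ is a substitute. Every Hermite projection is continuous in this norm, and by Lemma \ref{lem:envelope} the pinned curve has the required moments in it.

\appendix

\section{Proof of the main theorem}

\subsection{Proof of Lemma \ref{lem:envelope}}\label{app:envelope}
Taking $u<\min f$ in \eqref{eq:Morse} gives $\L_0=\sum_t\mu(t)$. Hence
\begin{equation}\label{eq:pinned}
\chi_f^\circ(u)=\sum_t\mu(t)\big(\one\{f(t)\geq u\}-\Phi^+(u)\big),
\end{equation}
and it suffices to check that for all real $x$ and $u$,
\begin{equation}\label{eq:scalar}
\big|\one\{x\geq u\}-\Phi^+(u)\big|\leq e^{\lambda(x^2-u^2)}.
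\end{equation}
If $|u|\leq|x|$, the left side is at most $1$ and the right side is at least $1$. If $|u|>|x|$, the left side equals $\Phi^+(|u|)\leq e^{-u^2/2}\leq e^{-\lambda u^2}$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}
Take $\beta$ from \eqref{eq:Fernique}, and choose $\lambda\in(0,1/2]$ with $\lambda p(p+\varepsilon)/\varepsilon\leq\beta$. Since $W_\lambda\leq\kappa N_fe^{\lambda\|f\|^2}$, H\"older's inequality gives
\begin{equation}\label{eq:Holder}
\E[W_\lambda^p]\leq\kappa^p\,\E\big[N_f^{p+\varepsilon}\big]^{\frac{p}{p+\varepsilon}}\,\E\big[e^{\beta\|f\|^2}\big]^{\frac{\varepsilon}{p+\varepsilon}}<\infty.
\end{equation}
By Lemma \ref{lem:envelope},
\[
|\hat\L_d|\leq c_d\int_\R|H_{d-1}(u)\chi_f^\circ(u)|\,du\leq W_\lambda\cdot c_d\int_\R|H_{d-1}(u)|e^{-\lambda u^2}\,du,
\]
and the last integral is a finite constant. Thus $\E|\hat\L_d|^p<\infty$. As $p\geq1$, the middle term has finite expectation, so Fubini's theorem applies. With \eqref{eq:GKF} and \eqref{eq:orth} it yields
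\[
\E[\hat\L_d]=c_d\int_\R H_{d-1}(u)\sum_{d'=1}^D\L_{d'}\rho_{d'}(u)\,du=\L_d,\qquad d=1,\dots,D.
\]
The case $p=1$ is (i). The case $p=2$ and the Cauchy-Schwarz inequality give (ii). \qed

\section{Further proofs}

\subsection{Fernique's proof of \eqref{eq:Fernique}}\label{app:Fernique}
If $f_1,f_2$ are independent copies of $f$, then so are $(f_1\pm f_2)/\sqrt2$. When $\|f_1\|\leq a$ and $\|f_2\|>a+\sqrt2x$, both of the latter have norm greater than $x$. Therefore
\[
\P(\|f\|\leq a)\,\P(\|f\|>a+\sqrt2x)\leq\P(\|f\|>x)^2.
\]
Choose $a>0$ with $\P(\|f\|\leq a)\geq3/4$. Put $x_0=a$ and $x_{n+1}=a+\sqrt2x_n$, so that $x_n\leq4a2^{n/2}$. The ratios $q_n=\P(\|f\|>x_n)/\P(\|f\|\leq a)$ satisfy $q_0\leq1/3$ and $q_{n+1}\leq q_n^2$, whence $\P(\|f\|>x_n)\leq3^{-2^n}$. For $\beta=1/(32a^2)$,
\[
\E\big[e^{\beta\|f\|^2}\big]\leq e^{\beta a^2}+\sum_{n\geq0}3^{-2^n}e^{\beta x_{n+1}^2}\leq e^{\beta a^2}+\sum_{n\geq0}(e/3)^{2^n},
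\]
which is finite. \qed

\subsection{Proof of Corollary \ref{cor:decay}}
Choose $\lambda$ as in \eqref{eq:Holder} with $p=2$. Pinning does not change covariances, so Lemma \ref{lem:envelope} gives
\[
\big|\Cov[\chi_f(u),\chi_f(v)]\big|\leq\E[\chi_f^\circ(u)^2]^{1/2}\,\E[\chi_f^\circ(v)^2]^{1/2}\leq\E[W_\lambda^2]\,e^{-\lambda(u^2+v^2)}.
\]
The formula for $\sigma_{dd'}$ follows from Fubini's theorem, since $|\chi_f^\circ(u)\chi_f^\circ(v)|\leq W_\lambda^2e^{-\lambda(u^2+v^2)}$. \qed

\subsection{Proof of Theorem \ref{thm:noG4}}\label{app:noG4}
We use the weighted Kac-Rice formula. Let $U\subset\R^n$ be open and let $(X,Z):U\to\R^n\times\R^m$ be a Gaussian field, with $X$ of class $\mathcal{C}^1$ and $Z$ continuous. Suppose that each $X(t)$ is nondegenerate, with density $p_{X(t)}$, and that almost surely $\det X'\neq0$ at all zeros of $X$. Then, for Borel $w\geq0$,
\begin{equation}\label{eq:KR}
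\E\sum_{t:\,X(t)=0}w(t,Z(t))=\int_U\E\big[|\det X'(t)|\,w(t,Z(t))\,\big|\,X(t)=0\big]\,p_{X(t)}(0)\,dt.
\end{equation}
For bounded continuous $w$ and compact subsets of $U$ this is \citet[Theorem 6.4]{AW}. The stated form follows because both sides are integrals of $w$ against locally finite measures.

\medskip\noindent\emph{Localization.}
Here $\kappa=1$, and each vertex $t$ of $S$ contributes at most $e^{\lambda f(t)^2}\in L^2$ to $W_\lambda$. A stratum of dimension $k\geq1$ is covered by finitely many open coordinate boxes $U\subset\R^k$ on whose closures the restriction of $f$ satisfies (G1)--(G3). It suffices to show that $V=\sum_{t\in U:\,\nabla f(t)=0}e^{\lambda f(t)^2}$ is in $L^2$ for each box. We are free to cover $U$ by finitely many smaller boxes.

For distinct $s,t\in U$ put $r=|t-s|$, $h=(t-s)/r$, $\omega(r)=|\log r|^{-(1+\gamma)/2}$ and
\[
Y=\frac{\nabla f(t)-\nabla f(s)}{r}=\int_0^1\nabla^2f\big(s+\theta(t-s)\big)h\,d\theta.
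\]
Below, $C$ denotes constants independent of $s$ and $t$. For small $r$, (G3) gives
\begin{equation}\label{eq:Y}
\E|\nabla^2f(s)h-Y|^2+\E|\nabla^2f(t)h-Y|^2\leq C\omega(r)^2.
\end{equation}
By (G2) and compactness, $(\nabla f(s),\nabla^2f(s)h)$ is nondegenerate uniformly in $s$ and in the unit vector $h$. By \eqref{eq:Y}, the same holds for $(\nabla f(s),Y)$ once $U$ is small. Hence $(\nabla f(s),\nabla f(t))$ has a density bounded by $Cr^{-k}$.

\medskip\noindent\emph{The second moment.}
Condition on $\nabla f(s)=\nabla f(t)=0$, so that $Y=0$. Under this conditioning $f$ and its derivatives remain centered Gaussian, and no linear combination of them has its variance increased. This has two consequences.

First, $|\det A|\leq|Ah|\,\|A\|_{\rm op}^{k-1}$ for every $k\times k$ matrix $A$. So by \eqref{eq:Y}, for each finite $m$, the conditional $L^m$ norms of $\det\nabla^2f(s)$ and $\det\nabla^2f(t)$ are at most $C_m\omega(r)$.

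Second, fix $q>1$ with $4q\lambda<1$. By Cauchy-Schwarz, the conditional mean of $e^{q\lambda(f(s)^2+f(t)^2)}$ is at most $(1-4q\lambda)^{-1/2}$.

Now apply \eqref{eq:KR} to $X(s,t)=(\nabla f(s),\nabla f(t))$ on $\{s\neq t\}$, and use H\"older's inequality. The off-diagonal part of $V^2$ has expectation at most
\[
C\iint_{U\times U}\frac{\omega(|t-s|)^2}{|t-s|^k}\,ds\,dt\leq C\int_0^{1/2}\frac{dr}{r|\log r|^{1+\gamma}}<\infty.
\]
For the diagonal part $\sum_te^{2\lambda f(t)^2}$, apply \eqref{eq:KR} to $X=\nabla f$. The density of $\nabla f(t)$ is bounded, and so is the conditional expectation, by H\"older's inequality with the same $q$. Thus $\E[W_\lambda^2]<\infty$. This can replace \eqref{eq:Holder} in the proofs of Theorem \ref{thm:main}(i),(ii) and Corollary \ref{cor:decay}.

\medskip\noindent\emph{The exponent.}
Letting $\lambda\uparrow1/4$ gives $\limsup_{|u|\to\infty} u^{-2}\log\Var[\chi_f(u)]\leq-1/2$. Conversely, $\xi=\chi_f(u)-\L_0\one\{u<0\}$ is an integer, so $\xi^2\geq|\xi|$. By \eqref{eq:GKF},
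\[
\Var[\chi_f(u)]\geq|\E\xi|-(\E\xi)^2\sim\L_D|\rho_D(u)|\qquad\text{as }|u|\to\infty.
\]
Here $\L_D>0$, since it is the volume of $S$ in the induced metric. This gives the matching lower bound. \qed

\subsection{Proof of Theorem \ref{thm:boot}}
(i) Condition on the residuals, and apply Theorem \ref{thm:main}(i) and the strong law of large numbers.

(ii) The functions $\rho_1,\dots,\rho_D$ are linearly independent. By (i) and \eqref{eq:GKF}, it therefore suffices to show that for each $u$, the value of $\EEC(u)$ for $\hat{\mathfrak r}^{(N)}$ tends to that for $\mathfrak r$.

Let $f$ have either correlation. Partition the strata into finitely many Borel pieces $B$, each relatively compact in a chart that maps its stratum into $\R^k\times\{0\}$. Write $\nabla f$ for the first $k$ partial derivatives and $\nu$ for the other $D-k$. The vector $J=(f,\nabla f,\nu)$ is nondegenerate at each point, by (G2) and because constant variance makes $f(t)$ independent of its first derivatives.

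The integers in \eqref{eq:Morse} are $\mu(t)=\alpha(t,\nu(t))\operatorname{sign}\det(-\nabla^2f(t))$. The normal Morse index $\alpha$ depends only on $S$ and the chart, and $|\alpha|\leq\kappa$ \citep[Sections 9.2--9.3]{AT}. Apply \eqref{eq:KR} to positive and negative parts. The contribution of $B$ to $\EEC(u)$ is
\[
\int_B\int_u^\infty\int_{\R^{D-k}}\alpha(t,y)\Psi_t(x,y)\,dy\,dx\,dt,
\]
where
\[
\Psi_t(x,y)=\E\big[\det(-\nabla^2f(t))\,\big|\,J(t)=(x,0,y)\big]\,p_{J(t)}(x,0,y).
\]
For $k=0$ the determinant is $1$ and $dt$ is counting measure.

By Gaussian regression, $\Psi_t$ is a polynomial of degree at most $k$ times a Gaussian density. Its coefficients are continuous functions of the covariance matrix of $(J(t),\nabla^2f(t))$, as long as $J(t)$ is nondegenerate. Hence $\Psi_t$ depends continuously on that matrix as an element of $L^1(dx\,dy)$. The matrices belonging to $\mathfrak r$ lie in a compact set on which $J$ is nondegenerate, and by (R2) those belonging to $\hat{\mathfrak r}^{(N)}$ converge to them uniformly in $t$. So $\Psi_t$ converges in $L^1$ uniformly on $B$, and the contribution of each $B$ converges. \qed

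\end{document}
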